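\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\Lam}{\mathbf{\Lambda}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Ad}{\mathrm{Ad}}
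\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vphi}{\varphi}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the $\bG$-uniform Yau--Tian--Donaldson theorem
for log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,D)$ be a log Fano pair and $\bG$ a connected reductive group of
automorphisms. Chi Li proved that $\bG$-uniform K-stability is equivalent to
$\bG$-uniform Ding-stability, that it implies the existence of a
K\"ahler--Einstein metric, and that it is necessary for existence when $\bG$
contains a maximal torus of $\Aut(X,D)_0$. We give a short proof of these
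results. The main point is that a destabilizing ray is dominated by the test
configuration of a single $\bG$-invariant divisor, and this test configuration
already violates $\bG$-uniform K-stability.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All varieties are complex. Throughout, $(X,D)$ is a log Fano pair of dimension
$n$: a projective klt pair with $D$ an effective $\bQ$-divisor and
$L:=-(K_X+D)$ ample. When there are no continuous automorphisms, uniform
K-stability characterizes the existence of a K\"ahler--Einstein metric. This was
shown by Li--Tian--Wang \cite{LTW22}, who extended the variational method of
Berman--Boucksom--Jonsson \cite{BBJ21} to singular varieties. C.~Li \cite{Li22}
then allowed arbitrary automorphism groups, using a stability condition due to
Hisamoto. Our purpose is to give a short proof of Li's theorem.

\medskip\noindent
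{\bf Notation.}
\begin{enumerate}[(i)]
\item $\bG$ is a connected reductive subgroup of $\Aut(X,D)_0$, and $\bK$ is a
maximal compact subgroup of $\bG$.
\item $\bT$ is the identity component of the center of $\bG$. Its maximal compact
subgroup $\bT_c$ lies in $\bK$. We put $N_\bZ=\mathrm{Hom}(\bC^*,\bT)$ and
$N_\bR=N_\bZ\otimes\bR$.
\item $V=L^n$ and $R_m=H^0(X,mL)$, where $m$ is always a multiple of the Cartier
index of $L$. The log discrepancy of a prime divisor $E$ over $X$ is
$A(E)=A_{(X,D)}(E)>0$.
\end{enumerate}

\begin{defn}[\cite{His16,Li22}]
The pair $(X,D)$ is \emph{$\bG$-uniformly K-stable} if for some $\gamma>0$ every
$\bG$-equivariant test configuration satisfies
\begin{equation}\label{eq-stable}
\bfM^\NA(\cX,\cL)\ge\gamma\,\bfJ^\NA_\bT(\cX,\cL).
\end{equation}
It is \emph{$\bG$-uniformly Ding-stable} if this holds with $\bfD^\NA$ in place
of $\bfM^\NA$. These invariants are recalled in Section \ref{sec-tc}.
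\end{defn}

\begin{thm}\label{thm-A}
The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $(X,D)$ is $\bG$-uniformly K-stable.
\item $(X,D)$ is $\bG$-uniformly Ding-stable.
\item The Ding functional is $\bG$-coercive (Definition \ref{def-coercive}).
\end{enumerate}
When they hold, $(X,D)$ has a $\bK$-invariant K\"ahler--Einstein metric.
\end{thm}

\begin{thm}\label{thm-B}
Suppose that $\bG$ contains a maximal torus of $\Aut(X,D)_0$. Then $(X,D)$ has a
K\"ahler--Einstein metric if and only if $\Aut(X,D)_0$ is reductive and $(X,D)$
is $\bG$-uniformly K-stable.
\end{thm}

These statements contain Theorems 1.2 and 1.5 of \cite{Li22}, with no added
hypothesis on the singularities or on the group.

\begin{rem}
We compare with the earlier proofs.
\begin{enumerate}
\item In \cite{Li22}, one passes from K-stability to Ding-stability by an
equivariant, twisted version of the three-step MMP of \cite{LX14,Fuj19}. One then
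proves a valuative criterion, using twisted filtrations and their
approximations. Finally, a ray obtained from the convexity of the Mabuchi
functional is approximated by test configurations for perturbed polarizations on
a resolution, and three successive limits are taken. The converse uses the
principle of Darvas--Rubinstein \cite{DR17} and an appendix on reductive groups.
Han--Li \cite{HL23} extend this method to solitons. None of these steps is needed
here. In particular we neither use nor reprove the valuative criterion.
\item Shorter existence proofs are due to Zhang \cite{Zha24} for manifolds and to
Darvas--Zhang \cite{DZ24,DZ26} for klt pairs. They start from the condition
$\delta>1$, which excludes continuous automorphisms of a log Fano pair, and which
is linked to K-stability by the valuative criterion of \cite{Fuj19,Li17}. The
recent theorems on constant scalar curvature metrics in \cite{BJ25,Tru26} allow
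automorphisms but concern manifolds. The closest work to ours is \cite{DZ24},
where the case of continuous automorphisms is raised as a further direction.
\end{enumerate}
\end{rem}

Here is the idea of the main implication $(1)\Rightarrow(3)$. If coercivity
fails, we get a ray $(\vphi_t)$. Its Legendre transform $\hphi_\tau$ is not
integrable for $\tau<1$. We fix one such $\tau$. The sections that are square
integrable against a multiple of $\hphi_\tau$ form a $\bG$-invariant linear
system. A divisor $E$ computing its log canonical threshold satisfies
$\ord_E(\hphi_\tau)\ge A(E)$, and defines a test configuration with
\emph{integral} central fibre. Because the central fibre is integral, a bound on
the ray at its generic point is a bound everywhere. Comparing energies and
suprema then gives, for some $b>0$,
\[
\bfM^\NA\le b(1-\tau),\qquad \bfJ^\NA_\bT\ge b\tau+\bfM^\NA .
\]
This contradicts \eqref{eq-stable} if $\tau$ is close to $1$. The comparison with
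the ray is a pointwise inequality, so it survives every twist by $\bT$. This is
why automorphisms cause no extra work.

Several ingredients are borrowed. Applying multiplier ideals to a destabilizing
ray is the idea of \cite{BBJ21}. From \cite{DZ24} we take the construction of the
ray from the Ding functional alone, and the study of Lelong numbers along its
Legendre transform, which goes back to \cite{RWN14}. The H\"older argument in
Proposition \ref{prop-divisor} is of the kind used in \cite{DK01,Zha24}. The test
configuration of a divisor and its Mabuchi invariant come from
\cite{Fuj19,Li17}, and its finite generation for log canonical places of
complements is a standard use of \cite{BCHM}; see \cite{BLX22}. The linearity of
the supremum along geodesics is due to Darvas \cite{Dar17}, and Lemma
\ref{lem-twist}(3) to Hisamoto \cite{His16}. What appears to be new is the
combination of Propositions \ref{prop-divisor} and \ref{prop-tc}, which leads
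from a ray to K-stability in one step. The results that we quote are stated in
Section \ref{sec-prelim}; none comes from \cite{Li22}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Energy functionals and K\"ahler--Einstein metrics}

A psh potential $\vphi$ on $L$ is the weight of a plurisubharmonic Hermitian
metric $e^{-\vphi}$. For example, $\frac1m\log|s|^2$ is one for $0\ne s\in R_m$.
Fix a log resolution $\pi:Y\to X$ of $(X,D)$. Psh potentials on $L$ and on
$\pi^*L$ are the same thing, and $L^1$-convergence is understood on $Y$. Each
$\vphi$ defines a measure on $X$, again written $e^{-\vphi}$, in a way compatible
with the natural action of $\Aut(X,D)$ on $L$.

Fix a continuous $\bK$-invariant psh potential $\psi$ and put $\mu=e^{-\psi}$. In
local coordinates on $Y$, the density of $\mu$ is comparable to
$\prod_i|y_i|^{2a_i}$, where the $a_i>-1$ are the discrepancies. So it is in
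$L^q$ for some $q>1$. Except in the proof of Theorem \ref{thm-B}, we take $\psi$
to be a Fubini--Study potential.

Let $\MA(\vphi)=V^{-1}(dd^c\vphi)^n$, and let $\bfE$ be the Monge--Amp\`ere
energy, that is, the primitive of $\MA$ with $\bfE(\psi)=0$. On the space
$\cE^1=\{\bfE>-\infty\}$ put
\begin{gather*}
\bfL(\vphi)=-\log\int_Xe^{-\vphi},\qquad \bfD=\bfL-\bfE,\qquad
\Lam(\vphi)=\sup_X(\vphi-\psi),\\
\bfJ_\bT(\vphi)=\inf_{\sigma\in\bT}
\big(\Lam(\sigma^*\vphi)-\bfE(\sigma^*\vphi)\big)\ge0 .
\end{gather*}

\begin{defn}\label{def-coercive}
The Ding functional $\bfD$ is \emph{$\bG$-coercive} if there are $\gamma,C>0$
such that $\bfD\ge\gamma\bfJ_\bT-C$ on bounded $\bK$-invariant psh potentials.
\end{defn}

This does not depend on $\psi$. A \emph{psh path} on an open interval $I$ is a
family $(\vphi_t)_{t\in I}$ such that $\vphi_{\mathrm{Re}\,w}(x)$ is psh in
$(x,w)$. Then $t\mapsto\vphi_t(x)$ is convex or identically $-\infty$. A
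\emph{psh ray} is a psh path on $(0,\infty)$. We use four standard facts.

\begin{enumerate}[({A}1)]
\item \cite[\S\S1,\,4]{BBEGZ} The energy $\bfE$ is increasing and upper
semicontinuous in $L^1$, and
$\bfE(\vphi)\le\int(\vphi-\psi)\MA(\psi)$. For $\sigma\in\Aut(X,D)$, the
difference $\bfE(\sigma^*\vphi)-\bfE(\vphi)$ is independent of $\vphi$. The
function $\Lam$ is $L^1$-continuous, the set $\{\Lam=0\}$ is compact, and $\bfL$
is finite and continuous on each compact set $\{\Lam=0,\ \bfE\ge-C\}$.
\item \cite{Bern15}, \cite[\S4, App.~C]{BBEGZ}, \cite{DNG18} Let $\vphi$ be a
bounded psh potential and $S>0$. Take the upper envelope of all psh paths $(p_t)$
on $(0,S)$ with $\limsup_{t\to0}p_t\le\psi$ and $\limsup_{t\to S}p_t\le\vphi$.
It is a bounded psh path from $\psi$ to $\vphi$, called the geodesic. Along it,
$\bfE$ is affine and $\bfL$ is convex on $[0,S]$.
\item \cite[\S4]{BBGZ} Let $\vphi\in\cE^1$, let $h$ be a continuous function, and
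let $P(\vphi+\epsilon h)$ be the largest psh potential below $\vphi+\epsilon h$.
Then $\bfE(P(\vphi+\epsilon h))$ has derivative $\int h\,\MA(\vphi)$ at
$\epsilon=0$.
\item \cite[\S\S3--5]{BBEGZ} Call $\vphi\in\cE^1$ a K\"ahler--Einstein potential,
and $dd^c\vphi$ a K\"ahler--Einstein metric, if
$\MA(\vphi)=e^{-\vphi}/\int e^{-\vphi}$. Such potentials are continuous, and they
are exactly the minimizers of $\bfD$ on $\cE^1$. If one exists, then
$\Aut(X,D)_0$ is reductive and acts transitively on the K\"ahler--Einstein
metrics, and the stabilizers are maximal compact subgroups.
\end{enumerate}

\subsection{Singularities of psh functions and finite generation}

Lelong numbers are normalized so that $\log|y|^2$ has Lelong number $1$ at the
origin. For a prime divisor $E$ on a smooth model of $X$, let $\ord_E(\vphi)$ be
the generic Lelong number along $E$ of the pull-back of $\vphi$. The multiplier
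ideal $\cJ(u)$ consists of the germs $f$ with $|f|^2e^{-u}$ integrable.

\begin{enumerate}[({B}1)]
\item (See \cite{Dem12,GZ17}.) On a manifold, the Lelong number $\nu(u,y)$ is
upper semicontinuous in $(u,y)$, for the $L^1_{\rm loc}$ topology in $u$. If
$\nu(u,y)<1$, then $e^{-u}$ is integrable near $y$ (Skoda). If $u$ has Lelong
number at least $a$ along a smooth hypersurface $\{h=0\}$, then $u-a\log|h|^2$ is
psh (Siu).
\item \cite[Prop.~3.1]{Dem92} On a manifold, if $f_1,\dots,f_k$ generate $\cJ(u)$
near a point, then $u\le\log\sum|f_i|^2+O(1)$ near that point.
\item \cite[Prop.~1]{Siu98} There is a very ample line bundle $H$ on $Y$ such
that $\mathcal O_Y(F+H)\otimes\cJ(\vphi)$ is globally generated, for every line
bundle $F$ on $Y$ and every psh potential $\vphi$ on $F$.
\item \cite{Kis78} If $(\vphi_t)$ is a psh ray, then $\inf_{t>0}\vphi_t$ is psh
or identically $-\infty$.
\item \cite{GR56} On a normal complex space, a psh function defined outside an
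analytic subset of codimension at least two extends to a psh function.
\item \cite[Cor.~1.4.3, 1.3.2]{BCHM} Let $(X,\Delta)$ be klt and
$A_{(X,\Delta)}(E)<1$. Then $E$ appears on a $\bQ$-factorial projective model
$Z\to X$ with no exceptional divisor other than, possibly, $E$. Moreover, a
$\bQ$-factorial variety that carries a log Fano boundary is a Mori dream space.
\end{enumerate}

\subsection{Test configurations and their twists}\label{sec-tc}

A test configuration $(\cX,\cL)$ consists of a normal variety with a flat
projective $\bC^*$-equivariant morphism $z:\cX\to\bC$, a linearized semiample
$\bQ$-line bundle $\cL$, and an equivariant identification with
$(X,L)\times\bC^*$ over $\bC^*$. It is $\bG$-equivariant if the action of $\bG$
extends to $(\cX,\cL)$. Let $\cD$ be the closure of $D\times\bC^*$, and let bars
denote the compactification over $\bP^1$ that is trivial at infinity. Following
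\cite{BHJ17}, put
\begin{align*}
\bfE^\NA&=\frac{\bar\cL^{n+1}}{(n+1)V},\\
\bfM^\NA&=n\bfE^\NA+\frac1V\,\bar\cL^n\cdot
\big(K_{\bar\cX/\bP^1}+\bar\cD+\cX_0^{\rm red}-\cX_0\big),\\
\bfD^\NA&=\lct(\cX,\cD+\Gamma;\cX_0)-1-\bfE^\NA,
\end{align*}
where $\Gamma=-K_{\cX/\bC}-\cD-\cL$ is supported on $\cX_0$. One always has
$\bfM^\NA\ge\bfD^\NA$ \cite[\S7]{BHJ17}.

Let $(\cX,\cL)$ be $\bG$-equivariant, and let $\cF^\lambda R_m$ be the space of
$s\in R_m$ such that $z^{-\lambda}s$ extends to a section of $m\cL$. Take $m$
sufficiently divisible and fix a $\bK$-invariant inner product on $R_m$. There is
an orthonormal basis $(s_i)$ compatible with this filtration in which $s_i$ has
filtration level $\lambda_i$ and $\bT$-weight $\alpha_i$. The Futaki invariant is
the linear form
$\Fut(\xi)=-\lim_m(m\dim R_m)^{-1}\sum_i\la\alpha_i,\xi\ra$ on $N_\bR$. Twisting
by $\xi\in N_\bR$ replaces $\lambda_i$ with $\lambda_i+\la\alpha_i,\xi\ra$. The
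invariant $\bfJ^\NA$ of the twist is the maximum of the normalized weights minus
their asymptotic mean, and $\bfJ^\NA_\bT$ is its infimum over all twists:
\begin{equation}\label{eq-JT}
\bfJ^\NA_\bT(\cX,\cL)=\inf_{\xi\in N_\bR}
\Big(\max_i\frac{\lambda_i+\la\alpha_i,\xi\ra}{m}-\bfE^\NA+\Fut(\xi)\Big)\ge0 .
\end{equation}

The \emph{Fubini--Study ray} of $(\cX,\cL)$ is the $\bK$-invariant psh ray
\[
\chi_t=\frac1m\log\sum_ie^{\lambda_it}|s_i|^2 .
\]
The sections $z^{-\lambda_i}s_i$ generate $m\cL$. Hence, with $t=-\log|z|^2$,
this ray is the restriction of a continuous potential on $\cL$. The slope
formulas of \cite{Ber16,BHJ19} state that
\begin{equation}\label{eq-slopes}
\lim_{t\to\infty}\bfE(\chi_t)/t=\bfE^\NA(\cX,\cL),\qquad
\lim_{t\to\infty}\bfD(\chi_t)/t=\bfD^\NA(\cX,\cL).
\end{equation}

For $\xi\in N_\bR\otimes\bC$, let $\sigma_\xi\in\bT$ be the element with
$\sigma_\xi^*s=e^{\la\alpha,\xi\ra/2}s$ for sections $s$ of weight $\alpha$. Then
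$\bT=\bT_c\cdot\{\sigma_\xi:\xi\in N_\bR\}$.

\begin{lem}\label{lem-twist}
\begin{enumerate}[(1)]
\item $\bfL$ is $\bT$-invariant, $\bfE$ is $\bT_c$-invariant, and
$\bfE(\sigma_\xi^*\vphi)=\bfE(\vphi)-\Fut(\xi)$ for $\xi\in N_\bR$.
\item If $(X,D)$ is $\bG$-uniformly K-stable, or if $\bfD$ is bounded below on
bounded $\bK$-invariant potentials, then $\Fut\equiv0$.
\item If $\Fut\equiv0$, then $\bfJ_\bT(\chi_t)/t\to\bfJ^\NA_\bT(\cX,\cL)$ as
$t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The invariance of $\bfL$ is a change of variables. By (A1),
$\sigma\mapsto\bfE(\sigma^*\vphi)-\bfE(\vphi)$ is a continuous homomorphism
$\bT\to\bR$. So it vanishes on $\bT_c$ and is linear in $\xi$. The product test
configuration of $\xi\in N_\bZ$ is $\bG$-equivariant. It has
$\lambda_i=\la\alpha_i,\xi\ra$, $\chi_t=\sigma_{t\xi}^*\chi_0$ and
$\bfE^\NA=-\Fut(\xi)$, so \eqref{eq-slopes} gives (1). It also has
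$\bar\cL=-(K_{\bar\cX/\bP^1}+\bar\cD)$, whence $\bfM^\NA=\Fut(\xi)$. Applying
\eqref{eq-stable} to $\pm\xi$ gives the first case of (2), and the second follows
from (1).

Each $|s_i|^2e^{-m\psi}$ has a finite positive supremum. Therefore
\[
\Lam(\sigma_{t\xi}^*\chi_t)=t\max_i\frac{\lambda_i+\la\alpha_i,\xi\ra}{m}+O(1)
\]
uniformly in $t$ and $\xi$. Taking the infimum over $\xi$ and subtracting
$\bfE(\chi_t)$ gives (3).
\end{proof}

\section{From singular potentials to test configurations}

\subsection{An invariant divisor detecting non-integrability}

\begin{prop}\label{prop-divisor}
Let $\vphi=\psi+u$ be a $\bK$-invariant psh potential such that
$\int_Xe^{-cu}d\mu=\infty$ for some $c\in(0,1)$. Then there is a $\bG$-invariant
prime divisor $E$ over $X$ such that
\begin{enumerate}[(1)]
\item $\ord_E(\vphi)\ge A(E)$;
\item $A_{(X,\Delta)}(E)<1$ for some log Fano pair $(X,\Delta)$.
\end{enumerate}
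\end{prop}

\begin{proof}
Let $H$ be as in (B3). Since $\pi^*L$ is big, for some $m_0$ there is a nonzero
section $e$ of $m_0\pi^*L-H$ that vanishes along every divisor on $Y$ of negative
discrepancy. Then $|e|^2\mu$ has bounded density on $Y$. The product of $e$ with
a nonzero section of $H$ defines an effective Cartier divisor on $X$, and its log
canonical threshold is positive because $(X,D)$ is klt. So there is $C>0$ with
$\ord_E(e)\le C\,A(E)$ for all prime divisors $E$ over $X$.

Choose $m$ so large that $c(m+m_0+C)<m-c$, and put
\[
W=\Big\{s\in R_{m+m_0}:\ \int_X|s|_\psi^2\,e^{-mu}\,d\mu<\infty\Big\}.
\]
This subspace is invariant under $\bK$, hence under $\bG$, and so is its base
ideal $\fa$. It contains $es$ for every global section $s$ of
$\mathcal O_Y(m\pi^*L+H)\otimes\cJ(m\vphi)$. By (B3) and (B2), $W\neq0$ and
\begin{equation}\label{eq-ord}
\ord_E(\fa)\le\ord_E\cJ(m\vphi)+\ord_E(e)\le m\,\ord_E(\vphi)+C\,A(E)
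\end{equation}
for all $E$.

Let $w=\log\sum|s_i|_\psi^2$ for a basis $(s_i)$ of $W$. H\"older's inequality
gives
\[
\infty=\int e^{-cu}d\mu\le
\Big(\int e^{w-mu}d\mu\Big)^{\frac cm}
\Big(\int e^{-\frac{c}{m-c}w}d\mu\Big)^{1-\frac cm}.
\]
The first factor is finite, so the second is not. Hence
$\lambda:=\lct(X,D;\fa)\le c/(m-c)$, and thus
\begin{equation}\label{eq-lambda}
\lambda(m+m_0+C)<1 .
\end{equation}

Take a $\bG$-equivariant log resolution of $(X,D,\fa)$ \cite{Kol07}. Some
component $E$ of its normal crossing divisor satisfies
$A(E)=\lambda\,\ord_E(\fa)$, and $E$ is $\bG$-invariant because $\bG$ is
connected. By \eqref{eq-ord} and \eqref{eq-lambda},
\[
(1-\lambda C)A(E)\le\lambda m\,\ord_E(\vphi)\le(1-\lambda C)\,\ord_E(\vphi),
\]
which proves (1).

Let $B$ be a general member of $|W|$. Since $\lambda<1$, Bertini's theorem on the
resolution shows that $(X,D+\lambda B)$ is log canonical and that
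$\ord_E(B)=\ord_E(\fa)$. For a rational $\lambda'$ slightly below $\lambda$, put
$\Delta=D+\lambda'B$. Then $(X,\Delta)$ is klt, and
$A_{(X,\Delta)}(E)=(\lambda-\lambda')\ord_E(\fa)<1$. Finally,
$-(K_X+\Delta)\sim_\bQ(1-\lambda'(m+m_0))L$ is ample by \eqref{eq-lambda}.
\end{proof}

\subsection{Domination by the test configuration of a divisor}

\begin{prop}\label{prop-tc}
Let $E$ be a $\bG$-invariant prime divisor over $X$ satisfying condition (2) of
Proposition \ref{prop-divisor}. There is a $\bG$-equivariant test configuration
$(\cX,\cL)$, with Fubini--Study ray $(\chi_t)$, that has the following
properties.
\begin{enumerate}[(1)]
\item $\bfM^\NA(\cX,\cL)=A(E)-\bfE^\NA(\cX,\cL)$.
\item Let $(\vphi_t)$ be a psh ray of the form
$\vphi_t=\sup_{\rho\ge0}(\hphi_\rho-\rho t)$, where the $\hphi_\rho\le\psi$ are
psh potentials. Suppose that $a,b>0$ satisfy
$\ord_E(\hphi_\rho)+b\rho\ge a$ for all $\rho\ge0$. Then there is a constant $C$
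such that
\[
\vphi_{bt}+at\le\chi_t+C\qquad\text{for all }t\ge1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $p:Z\to X$ be the model given by (B6), and write
$K_Z+\Delta_Z=p^*(K_X+\Delta)$. Then $\Delta_Z\ge0$, the pair $(Z,\Delta_Z)$ is
klt, and $-(K_Z+\Delta_Z)$ is nef and big. By Kodaira's lemma $Z$ carries a log
Fano boundary, so it is a Mori dream space. Put
$\cF^jR_m=\{s\in R_m:\ord_E(s)\ge j\}$. For $j\ge0$ this is $H^0(Z,mp^*L-jE)$.
Hence the Rees algebra
\[
\bigoplus_{m\ge0}\bigoplus_{j\in\bZ}z^{-j}\cF^jR_m
\]
is finitely generated over $\bC[z]$. Let $(\cX,\cL)$ be its $\mathrm{Proj}$, with
the tautological polarization. The group $\bG$ acts on it since $E$ is
invariant.

As $\ord_E$ is a valuation, the Rees algebra is integrally closed and its
quotient by $z$ is a domain. So $\cX$ is normal and $\cX_0$ is integral. If
$s\in R_m$ has $\ord_E(s)=j$, then $z^{-j}s$ generates $m\cL$ at the generic
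point of $\cX_0$. Thus $\ord_{\cX_0}$ is the $\bC^*$-invariant extension of
$\ord_E$ to $\bC(X)(z)$ with $\ord_{\cX_0}(z)=1$. Its log discrepancy over
$(X,D)\times\bC$ is $A(E)+1$ \cite[Prop.~4.11]{BHJ17}.

Fix $m$ sufficiently divisible and $s_0\in R_m$ with $\ord_E(s_0)=0$. This
section generates both $mL$ at the generic point of $E$ and $m\cL$ at the generic
point of $\cX_0$. Comparing orders along $\cX_0$ gives
\[
K_{\bar\cX/\bP^1}+\bar\cD\sim_\bQ-\bar\cL+A(E)\,\cX_0 .
\]
Hence $\bfM^\NA=n\bfE^\NA-(n+1)\bfE^\NA+A(E)$, which is (1).

For (2), put $t=-\log|z|^2$ and regard $\Psi=\vphi_{bt}+at$ as a psh potential on
$\cL$ over $\{0<|z|<1\}$. We first bound $\Psi$ near a general point of $\cX_0$.
Let $X'$ be a smooth model containing $E$. Since $\ord_{\cX_0}$ restricts to
$\ord_E$, the rational map $g:\cX\dashrightarrow X'$ sends $\cX_0$ dominantly to
$E$. Moreover, a local equation of $E$ pulls back to one of $\cX_0$.

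So every point of a dense Zariski open subset of $\cX_0$ has a coordinate
polydisc $U$, with coordinates $(y,z)$ and $|z|<r<1$, such that $g$ is
holomorphic near $\bar U$ and $s_0$ generates both $m\cL$ and $g^*(mL)$ there. In
the frame $s_0$, the weight of $\Psi$ on $U\setminus\cX_0$ is
$\sup_{\rho\ge0}\Psi_\rho$, where
\[
\Psi_\rho=\Big(\hphi_\rho-\frac1m\log|s_0|^2\Big)\circ g+(b\rho-a)\log|z|^2 .
\]
The first term has Lelong number at least $\ord_E(\hphi_\rho)\ge a-b\rho$ along
$\{z=0\}$, so $\Psi_\rho$ is psh near $\bar U$ by (B1). The first term is also at
most a constant $C_1$ independent of $\rho$, because $\hphi_\rho\le\psi$. The
maximum principle in the variable $z$ gives $\Psi_\rho\le C_1-a\log r^2$ on $U$,
for all $\rho$. Thus $\Psi$ is bounded above on $U$, and extends across
$U\cap\cX_0$ as a psh potential.

As $\cX_0$ is irreducible, the points not yet covered form a subset of
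codimension at least two in $\cX$. By (B5), $\Psi$ extends to a psh potential on
$\cL$ over $\{|z|<1\}$. The ray $(\chi_t)$ comes from a continuous potential on
$\cL$. So $\Psi-\chi$ is bounded above on the compact set $\{|z|^2\le e^{-1}\}$,
which is (2).
\end{proof}

\section{Proof of Theorem \ref{thm-A} and Theorem \ref{thm-B}}

\subsection{Step 1: A ray from the failure of coercivity}

In this step $\psi$ may be any continuous $\bK$-invariant psh potential.

\begin{lem}\label{lem-ray}
Suppose that $\Fut\equiv0$ and that $\bfD$ is not $\bG$-coercive. Then there is a
$\bK$-invariant psh ray $(\vphi_t)$ such that, for all $t>0$,
\begin{enumerate}[(i)]
\item $\Lam(\vphi_t)=0$, and $\Lam(\sigma^*\vphi_t)\ge0$ for all $\sigma\in\bT$;
\item $\bfE(\vphi_t)\ge-t$;
\item $\bfL(\vphi_t)\le\bfL(\psi)-t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose bounded $\bK$-invariant psh potentials $\vphi_j$ with
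$\bfD(\vphi_j)\le\bfJ_\bT(\vphi_j)/j-j$. Both sides are unchanged by the action
of $\bT$ and by adding constants. So we may assume that $\Lam(\vphi_j)=0$ and
that $\Lam(\sigma^*\vphi_j)\ge-1$ for all $\sigma\in\bT$. Put
$S_j=-\bfE(\vphi_j)\ge\bfJ_\bT(\vphi_j)$. Then
$\bfL(\vphi_j)\le-(1-1/j)S_j-j$, so $S_j\to\infty$ by (A1).

Let $(\vphi_{j,t})_{0\le t\le S_j}$ be the geodesic from $\psi$ to $\vphi_j$. It
is $\bK$-invariant, and $\vphi_{j,t}\le\psi$ by convexity in $t$. By (A2),
\begin{equation}\label{eq-segment}
\bfE(\vphi_{j,t})=-t,\qquad
\bfL(\vphi_{j,t})\le\Big(1-\frac t{S_j}\Big)\bfL(\psi)-\Big(1-\frac1j\Big)t .
\end{equation}
Given $\xi\in N_\bR$, put $M=\Lam(\sigma_{S_j\xi}^*\vphi_j)\ge-1$. Since
$\vphi_j$ is $\bT_c$-invariant,
\[
p_t=\sigma_{(S_j-t)\xi}^*\vphi_j-(1-t/S_j)M
\]
is a psh path. It satisfies $p_0\le\psi$ and $p_{S_j}=\vphi_j$, so
$p_t\le\vphi_{j,t}$. Applying $\sigma_{t\xi}^*$ and then $\Lam$ gives
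\begin{equation}\label{eq-sup}
\Lam(\sigma_{t\xi}^*\vphi_{j,t})\ge tM/S_j\ge-t/S_j .
\end{equation}
For $\xi=0$ we have $M=0$, so $\Lam(\vphi_{j,t})=0$.

The maps $t\mapsto\vphi_{j,t}$ therefore take values in a fixed compact subset of
$L^1$. Being pointwise convex, they are uniformly Lipschitz in $L^1$ on compact
subintervals of $(0,\infty)$. By the Arzel\`a--Ascoli theorem, a subsequence
converges, for every $t>0$, to a $\bK$-invariant psh ray $(\vphi_t)$. By (A1),
the relations \eqref{eq-segment} and \eqref{eq-sup} give (i)--(iii) in the limit.
\end{proof}

\subsection{Step 2: The Legendre transform of the ray}

Let $\psi$ be a Fubini--Study potential and $(\vphi_t)$ the ray of Lemma
\ref{lem-ray}. For $\rho\ge0$ put
\[
\hphi_\rho=\inf_{t>0}(\vphi_t+\rho t),\qquad u_\rho=\hphi_\rho-\psi\le0 .
\]
The ray is convex in $t$ and bounded above, so it is non-increasing. Its limit
$\hphi_0$ is a psh potential, because $\Lam(\vphi_t)=0$. By (B4), each
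$\hphi_\rho\ge\hphi_0$ is a $\bK$-invariant psh potential. The family is concave
and non-decreasing in $\rho$, and Legendre duality gives
$\vphi_t=\sup_{\rho\ge0}(\hphi_\rho-\rho t)$.

\begin{lem}\label{lem-legendre}
\begin{enumerate}[(1)]
\item $u_\rho\to0$ in $L^1$ as $\rho\to\infty$.
\item For each $\tau\in(0,1)$ there is $c\in(0,1)$ with
$\int_Xe^{-cu_\tau}d\mu=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A1) and (ii), $\int(\psi-\vphi_t)\MA(\psi)\le t$. So $\vphi_t$ increases to
$\psi$ almost everywhere as $t\to0$. For each $t>0$ we have
$\hphi_\rho\ge\min(\vphi_t,\hphi_0+\rho t)$. Hence
$\lim_{\rho\to\infty}\hphi_\rho\ge\vphi_t$ almost everywhere, and (1) follows by
monotone convergence.

If $\rho<1$, then (iii) gives, for all $t>0$,
\[
\int e^{-u_\rho}d\mu\ge e^{-\rho t}\int e^{-\vphi_t}\ge e^{(1-\rho)t-\bfL(\psi)} .
\]
So $\int e^{-u_\rho}d\mu=\infty$. On the other hand, by (1) and (B1), the largest
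Lelong number of $u_\rho$ on the compact manifold $Y$ tends to $0$ as
$\rho\to\infty$. Since $\mu$ has $L^q$ density, Skoda's theorem and H\"older's
inequality give $\rho_1>1$ with $\int e^{-2u_{\rho_1}}d\mu<\infty$.

Choose $\theta\in(0,1)$ so close to $1$ that
$\rho:=\theta\tau+(1-\theta)\rho_1<1$, and put $c=2\theta/(1+\theta)<1$. By
concavity $u_\rho\ge\theta u_\tau+(1-\theta)u_{\rho_1}$. Therefore
\[
\infty=\int e^{-u_\rho}d\mu\le
\Big(\int e^{-cu_\tau}d\mu\Big)^{\frac{1+\theta}2}
\Big(\int e^{-2u_{\rho_1}}d\mu\Big)^{\frac{1-\theta}2},
\]
which proves (2).
\end{proof}

\subsection{Step 3: K-stability implies coercivity}\label{sec-main}

Assume \eqref{eq-stable}. Then $\Fut\equiv0$ by Lemma \ref{lem-twist}. Suppose
that $\bfD$ is not $\bG$-coercive, and take $(\vphi_t)$ and $(\hphi_\rho)$ as
above. Fix $\tau$ with
\[
\frac1{1+\gamma}<\tau<1 .
\]
By Lemma \ref{lem-legendre}(2), Proposition \ref{prop-divisor} applies to
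$\hphi_\tau$. Let $E$ be the resulting divisor, and let $(\cX,\cL)$ and
$(\chi_t)$ be given by Proposition \ref{prop-tc}.

The function $f(\rho)=\ord_E(\hphi_\rho)$ is convex on $[0,\infty)$, and
$f(\tau)\ge A(E)>0$. It tends to $0$ at infinity by Lemma \ref{lem-legendre}(1)
and (B1). So a supporting line of $f$ at $\tau$ has negative slope $-b$. This
means that
\[
f(\rho)+b\rho\ge a:=A(E)+b\tau\qquad\text{for all }\rho\ge0 .
\]
Proposition \ref{prop-tc}(2) now gives
\begin{equation}\label{eq-dom}
\vphi_{bt}+at\le\chi_t+C\qquad(t\ge1).
\end{equation}

First apply $\bfE$ to \eqref{eq-dom}. By (ii) and \eqref{eq-slopes} we get
$a-b\le\bfE^\NA(\cX,\cL)$. By Proposition \ref{prop-tc}(1), this says that
\[
\bfM^\NA(\cX,\cL)\le b(1-\tau).
\]
Next pull back \eqref{eq-dom} by $\sigma\in\bT$ and apply $\Lam$. By (i) we get
$\Lam(\sigma^*\chi_t)\ge at-C$ for all $\sigma$, so
$\bfJ_\bT(\chi_t)\ge at-\bfE(\chi_t)-C$. By Lemma \ref{lem-twist}(3),
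\[
\bfJ^\NA_\bT(\cX,\cL)\ge a-\bfE^\NA(\cX,\cL)=b\tau+\bfM^\NA(\cX,\cL)\ge b\tau,
\]
where $\bfM^\NA\ge0$ by stability. Inserting the two estimates in
\eqref{eq-stable} gives $\gamma b\tau\le b(1-\tau)$. This contradicts the choice
of $\tau$. Hence $\bfD$ is $\bG$-coercive.

\subsection{Step 4: End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Step 3 proves $(1)\Rightarrow(3)$, and $(2)\Rightarrow(1)$ holds because
$\bfM^\NA\ge\bfD^\NA$. Assume (3). Then $\Fut\equiv0$ by Lemma
\ref{lem-twist}(2). Apply the coercivity inequality to the Fubini--Study ray of a
$\bG$-equivariant test configuration and take slopes. By \eqref{eq-slopes} and
Lemma \ref{lem-twist}(3), this gives (2).

Existence follows from (3) by the variational argument of \cite{BBEGZ}, which we
recall in the invariant setting. For $\vphi\in\cE^1$ we have
$\bfD(\max(\vphi,\psi-k))\to\bfD(\vphi)$ as $k\to\infty$. So $\bfD$ has a
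minimizing sequence $(\vphi_j)$ in $(\cE^1)^\bK$ made of bounded potentials. By
coercivity $\bfJ_\bT(\vphi_j)$ is bounded. After acting by $\bT$ and adding
constants, we may assume that $\Lam(\vphi_j)=0$ and $\bfE(\vphi_j)\ge-C$. By
(A1), a subsequence converges to a minimizer $\vphi$ of $\bfD$ on
$(\cE^1)^\bK$.

If $h$ is continuous and $\bK$-invariant, then
\[
\bfL(\vphi+\epsilon h)-\bfE(P(\vphi+\epsilon h))\ge
\bfD(P(\vphi+\epsilon h))\ge\bfD(\vphi),
\]
with equality at $\epsilon=0$. By (A3), $h$ has the same integral against
$\MA(\vphi)$ and against $e^{-\vphi}/\int e^{-\vphi}$. Both measures are
$\bK$-invariant, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Sufficiency is part of Theorem \ref{thm-A}. Suppose conversely that a
K\"ahler--Einstein metric exists. By (A4), $\Aut(X,D)_0$ is reductive and $\bfD$
is bounded below, so $\Fut\equiv0$. Maximal compact subgroups are conjugate, so
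(A4) also gives a K\"ahler--Einstein metric whose stabilizer $K'$ contains $\bK$.
Take its potential as the reference $\psi$. It is continuous, and it is
$K'$-invariant because $\int e^{-\psi}$ is preserved by automorphisms.

We claim that every $\bK$-invariant K\"ahler--Einstein potential has the form
$\sigma^*\psi+c$ with $\sigma\in\bT$ and $c\in\bR$. By (A4) and the Cartan
decomposition, the map $\zeta\mapsto\exp(\zeta)^*dd^c\psi$ is a bijection from
$i\,\mathrm{Lie}(K')$ onto the set of K\"ahler--Einstein metrics. Under this
bijection, pull-back by $k\in K'$ corresponds to $\Ad(k^{-1})$. So a
$\bK$-invariant metric corresponds to an element $\zeta$ fixed by $\Ad(\bK)$,
hence by $\Ad(\bG)$. A maximal torus of a connected reductive group is its own
centralizer, and $\bG$ contains a maximal torus of $\Aut(X,D)_0$. Thus
$\zeta\in\mathrm{Lie}(\bG)$. It is central there, so $\exp\zeta\in\bT$. This
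proves the claim.

Suppose that $\bfD$ is not $\bG$-coercive, and let $(\vphi_t)$ be given by Lemma
\ref{lem-ray}. By (ii) and (iii), $\bfD(\vphi_1)\le\bfD(\psi)$. So $\vphi_1$
minimizes $\bfD$ and is a K\"ahler--Einstein potential. By the claim,
$\vphi_1=\sigma^*\psi+c$ with $\sigma\in\bT$. Now (iii) gives $c\le-1$, whereas
(i) applied to $\sigma^{-1}$ gives $c\ge0$. This contradiction shows that $\bfD$
is $\bG$-coercive. By Theorem \ref{thm-A}, $(X,D)$ is $\bG$-uniformly K-stable.
\end{proof}

\end{document}
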